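\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}

\title{Free subalgebras of ordered and valued division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The free subalgebra conjecture of Makar-Limanov and Stafford predicts that a division ring which is not locally PI contains a free algebra on two generators. It has recently been refuted by a countable example, and it is open for uncountable centres. In this article, we prove it for all ordered division rings with uncountable centre, and in particular for all ordered division algebras over $\R$. We also prove it for all division rings with uncountable centre that carry a strongly abelian valuation of residue characteristic zero. No noetherian or growth condition is needed, and we obtain a free group algebra in the division subalgebra generated by any two noncommuting elements. The main step is a one-sided version of Albert's theorem, valid for every centre: an ordered division ring is neither left nor right algebraic over the centralizer of a noncentral element.
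\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noncommutative ordered division rings first appeared in Hilbert's work on the foundations of geometry in 1899. In 1940, Albert \cite{ALB} proved that an element of an ordered division ring which is algebraic over the centre is central. Neumann \cite{NEU} showed in 1949 that every ordered division ring embeds in one whose centre contains $\R$. For a modern account, see \cite[Section 18]{LAM}.

By Albert's theorem, a noncommutative ordered division ring is infinite-dimensional over its centre. Makar-Limanov \cite{ML1} discovered that one such ring, the quotient division ring of the first Weyl algebra, contains a free algebra on two generators. The \emph{free subalgebra conjecture}, due to Makar-Limanov \cite{ML2} and independently to Stafford, asserts that this happens in every division ring, unless all of its finitely generated subalgebras satisfy polynomial identities. It has been verified in many families. These include division rings arising from enveloping algebras \cite{LIC}, from Ore extensions \cite{BR1,BG} and from group rings of ordered groups \cite{SA1}. The recent counterexample to the Kurosh problem for division rings \cite{OAI} shows that the conjecture fails in general. That example is countable, and by Albert's theorem it cannot be ordered.

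For uncountable centres, the most general result known to us is a criterion of Bell and Rogalski \cite{BR2}. Let $E \subseteq D$ be division rings. An element $b \in D$ is \emph{right algebraic} over $E$ if
$$ c_0 + bc_1 + \cdots + b^nc_n = 0 $$
for some $c_0, \ldots, c_n \in E$ that are not all zero. We call $D$ right algebraic over $E$ if all its elements are, and we define \emph{left algebraic} symmetrically. The criterion says that in characteristic zero, a division algebra over an uncountable field contains a free algebra unless it is left or right algebraic over the centralizer $C(a)$ of each of its elements $a$. Bell and Rogalski exclude this alternative for quotient division rings of finitely generated non-PI domains of Gelfand-Kirillov dimension less than three over uncountable algebraically closed fields. One-sided algebraicity of bounded degree over a commutative subfield was treated by Bell, Drensky and Sharifi \cite{BDS}.

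Valuations have also been used to find free subalgebras. S\'anchez \cite{SA2} obtains free group algebras in a valued division ring from suitable free algebras in its associated graded ring. This does not settle the ordered case, because the graded ring of the natural valuation of an ordering may be commutative.

\subsection{Results}
Our goal is to prove the free subalgebra conjecture for ordered division rings with uncountable centre, with no further hypotheses. We work with a class of valuations that contains the natural valuations of all orderings and all strongly abelian valuations of residue characteristic zero. We call these valuations \emph{aperiodic} and introduce them in Section \ref{aperiodic}.

In Section \ref{algebraic}, we show that the alternative in the Bell-Rogalski criterion does not occur for a noncommutative division ring with an aperiodic valuation. We also show that such a ring is not left or right algebraic over any commutative subfield. These results hold for every centre, and they are the main new step. They cannot be read off from leading terms, as Example \ref{weyl} shows. Instead, we use algebraicity to find an element whose iterated commutators with $a$ grow at most geometrically, and then we show that this property forces transcendence.

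In Section \ref{free}, we combine this with \cite{BR2} and with a theorem of Gon\c{c}alves and Shirvani \cite{GS}. We conclude that if $D$ has an aperiodic valuation and $k$ is an uncountable central subfield, then any two noncommuting elements generate a division $k$-subalgebra that contains the group algebra of a free group of rank two (Theorem \ref{main}). This applies to all filtered Ore domains in characteristic zero over uncountable fields whose graded ring is a commutative domain.

In Section \ref{orders}, we apply these results to orderings (Theorem \ref{ordered}). We do not settle the conjecture for ordered division rings with countable centre. In that case, we obtain a free subalgebra only after adjoining finitely many central indeterminates.

\section{Aperiodic valuations}\label{aperiodic}

We begin by fixing notation for valuations in the sense of Schilling \cite{SCH}. Since value groups need not be abelian, we write them multiplicatively. An \emph{ordered group} is a group $\Gamma$ with a total order that is invariant under left and right multiplication. In an ordered group, $\alpha^n = \beta^n$ with $n \ge 1$ implies $\alpha = \beta$.

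A \emph{valuation} on a division ring $D$ is a map $|\cdot| : D \to \Gamma \cup \{0\}$, where $0 < \gamma$ for all $\gamma \in \Gamma$, such that for all $x, y \in D$:
\begin{enumerate}
\item $|x| = 0$ if and only if $x = 0$,
\item $|xy| = |x||y|$,
\item $|x + y| \le \max\{|x|, |y|\}$.
\end{enumerate}
If a finite sum vanishes and not all of its terms are zero, then the largest value is attained by at least two terms. We put
$$ \cO := \{x \in D \mid |x| \le 1\}, \qquad \cM := \{x \in D \mid |x| < 1\}, \qquad \overline{D} := \cO/\cM, $$
and write $\overline{x}$ for the residue of $x \in \cO$. Elements of value $1$ are called \emph{units}. Every inner automorphism of $D$ preserves $\cO$ and $\cM$, and so induces an automorphism of $\overline{D}$. The \emph{group of leading terms} is
$$ G := D^*/(1 + \cM), $$
and $[x]$ denotes the class of $x \in D^*$ in $G$. We identify $\overline{D}^{\,*}$ with the kernel of the homomorphism $G \to \Gamma$.

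\begin{definition}
A valuation is \emph{aperiodic} if
\begin{enumerate}
\item[(A1)] $\overline{D}$ is a commutative field of characteristic zero, and
\item[(A2)] for all $g, h \in G$ and $n \ge 1$, $g^nh = hg^n$ implies $gh = hg$.
\end{enumerate}
It is \emph{central} if $\overline{D}^{\,*}$ lies in the centre of $G$, that is, if every inner automorphism of $D$ induces the identity on $\overline{D}$.
\end{definition}

Both properties pass to division subrings. They also pass to the opposite ring, valued in the opposite group. A division ring with an aperiodic valuation has characteristic zero.

\begin{example}\label{sa}
In the terminology of \cite{VUK}, a valuation is \emph{strongly abelian} if $|xy - yx| < |xy|$ for all nonzero $x, y$. This says exactly that $G$ is abelian. Hence a strongly abelian valuation of residue characteristic zero is aperiodic and central.
\end{example}

The next two lemmas record the consequences of algebraicity for values and for residues.

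\begin{lemma}\label{values}
Let $D$ be a valued division ring, and let $b \in D^*$ be right algebraic over a division subring $E$. Then $b^Nc$ is a unit for some $N \ge 1$ and $c \in E^*$.
\end{lemma}

\begin{proof}
In a nontrivial relation $\sum_i b^ic_i = 0$, there are $i < j$ with $|b^ic_i| = |b^jc_j| \ne 0$. Then $|b^{j-i}c_jc_i^{-1}| = 1$.
\end{proof}

\begin{lemma}\label{residues}
Let $D$ have an aperiodic valuation, and let $a \in D^*$. If $D$ is left or right algebraic over $C(a)$, then conjugation by $a$ induces the identity on $\overline{D}$.
\end{lemma}

\begin{proof}
By symmetry, we may suppose that $D$ is right algebraic over $C(a)$. Let $\tau$ be the induced automorphism of $\overline{D}$, and let $x$ be a unit. Take a nontrivial relation $\sum_i x^ic_i = 0$ with $c_i \in C(a)$, and multiply it on the right by the inverse of a coefficient of largest value. Then all $c_i$ lie in $\cO$, one of them is $1$, and their residues are fixed by $\tau$.

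So the $\tau$-orbit of $\overline{x}$ consists of roots of a nonzero polynomial over the field $\overline{D}$, and is finite. Thus $[a]^n$ commutes with $[x]$ for some $n \ge 1$. By (A2), $\tau(\overline{x}) = \overline{x}$.
\end{proof}

\section{Algebraicity over centralizers}\label{algebraic}

In this section, $D$ is a valued division ring, $\delta$ is a derivation of $D$, and $E := \ker \delta$. Then $E$ is a division subring, and $\delta$ is left and right $E$-linear. We will look for elements that are transcendental over $E$ among those with the following property.

\begin{definition}
An element $f \in D$ is \emph{tame} if $\delta(f) \ne 0$ and, with $\rho := |f|^{-1}|\delta(f)|$,
$$ |\delta^k(f)| \le |f|\rho^k \quad \text{for all } k \ge 0. $$
\end{definition}

\subsection{Existence of tame elements}

We first prove a statement about ordered groups. Its hypothesis is satisfied by the values of any linear recurrence sequence with nonzero terms.

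\begin{lemma}\label{recurrence}
Let $(y_j)_{j \ge 0}$ be a sequence in an ordered group $\Gamma$, and put $\rho_j := y_j^{-1}y_{j+1}$. Let $\gamma_0, \ldots, \gamma_r \in \Gamma \cup \{0\}$ be not all zero. Suppose that for every $j \ge 0$, the maximum of
\begin{equation}\label{window}
y_j\gamma_0, \ y_{j+1}\gamma_1, \ \ldots, \ y_{j+r}\gamma_r
\end{equation}
is attained at least twice. Then there is a $j \ge 0$ such that $y_{j+k} \le y_j\rho_j^k$ for all $k \ge 0$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r = 0$, the hypothesis cannot hold. Let $r \ge 1$. If $\gamma_r = 0$, we can omit it. Otherwise we multiply all $\gamma_i$ on the right by $\gamma_r^{-1}$, and so we may suppose $\gamma_r = 1$. Call $\sigma \in \Gamma$ \emph{large} if $\gamma_i \le \sigma^{r-i}$ for all $i < r$.

Suppose first that no $\rho_j$ is large. Fix $j$, and let $\sigma := \max\{\rho_j, \ldots, \rho_{j+r-1}\}$. There is an $i < r$ with $\sigma^{r-i} < \gamma_i$, and hence
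$$ y_{j+r} = y_{j+i}\rho_{j+i} \cdots \rho_{j+r-1} \le y_{j+i}\sigma^{r-i} < y_{j+i}\gamma_i. $$
So the last term of \eqref{window} is never maximal. The hypothesis therefore holds for $\gamma_0, \ldots, \gamma_{r-1}$, and we are done by induction.

Now suppose that $\sigma := \rho_m$ is large for some $m$. Put $x_j := y_j\sigma^{-j}$, and note that $x_m = x_{m+1}$. The maximum in \eqref{window} is attained at some $i < r$, so
$$ y_{j+r} \le \max_{i < r} y_{j+i}\gamma_i \le \max_{i < r} y_{j+i}\sigma^{r-i}. $$
Multiplying on the right by $\sigma^{-j-r}$, we get $x_{j+r} \le \max_{i<r} x_{j+i}$ for all $j$. It follows that the set $\{x_n \mid n \ge m+1\}$ has a largest element, say $x_{j+1}$ with $j \ge m$.

We have $x_j \le x_{j+1}$. For $j > m$ this holds by maximality, and for $j = m$ it is an equality. Thus $y_j\sigma \le y_{j+1}$, that is, $\sigma \le \rho_j$. For $k \ge 1$, the inequality $x_{j+k} \le x_{j+1}$ now gives
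$$ y_{j+k} \le y_{j+1}\sigma^{k-1} \le y_j\rho_j^k. $$
The case $k = 0$ is trivial.
\end{proof}

\begin{proposition}\label{existence}
Let $b \in D$ satisfy $\delta(b) \ne 0$. If $b, \delta(b), \delta^2(b), \ldots$ are right linearly dependent over $E$, then $\delta^j(b)$ is tame for some $j \ge 0$.
\end{proposition}

\begin{proof}
Suppose $\delta^n(b) = 0$ for some $n$, and take the least such $n$. Then $n \ge 2$, and $f := \delta^{n-2}(b)$ satisfies $\delta(f) \ne 0 = \delta^2(f)$. So $f$ is tame.

Otherwise, $y_j := |\delta^j(b)|$ lies in $\Gamma$ for all $j$. Take a nontrivial relation $\sum_{i=0}^r \delta^i(b)c_i = 0$ with $c_i \in E$. Applying $\delta^j$, we get $\sum_{i=0}^r \delta^{j+i}(b)c_i = 0$ for every $j$. Hence Lemma \ref{recurrence} applies with $\gamma_i := |c_i|$, and its conclusion says that some $\delta^j(b)$ is tame.
\end{proof}

The next lemma will allow us to replace a tame element by a tame unit. It is the point where (A2) enters. The geometric sum in its proof also occurs in the computation of commutators with powers in \cite[Section 2]{VUK}.

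\begin{lemma}\label{powers}
Suppose the valuation is aperiodic and central. If $f$ is tame, then $f^Nc$ is tame for all $N \ge 1$ and $c \in E^*$.
\end{lemma}

\begin{proof}
Put $\varepsilon := f^{-1}\delta(f)$ and $\rho := |\varepsilon|$. For $\ell \ge 0$, put $\varepsilon_\ell := f^{-\ell}\varepsilon f^{\ell}$ and $\rho_\ell := |\varepsilon_\ell|$. Let $\sigma := \max\{\rho_0, \ldots, \rho_{N-1}\}$.

By the Leibniz rule, $\delta^k(f^N)$ is a sum of products $\delta^{k_1}(f) \cdots \delta^{k_N}(f)$ with $k_1 + \cdots + k_N = k$. The value of such a product is at most
$$ |f|\rho^{k_1}\,|f|\rho^{k_2} \cdots |f|\rho^{k_N} = |f|^N\rho_{N-1}^{k_1}\rho_{N-2}^{k_2} \cdots \rho_0^{k_N} \le |f|^N\sigma^k. $$
Hence
\begin{equation}\label{bound}
|\delta^k(f^N)| \le |f|^N\sigma^k \quad \text{for all } k \ge 0.
\end{equation}
We claim that equality holds for $k = 1$. Since
$$ \delta(f^N) = f^N(\varepsilon_0 + \cdots + \varepsilon_{N-1}), $$
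we must show that $|\varepsilon_0 + \cdots + \varepsilon_{N-1}| = \sigma$.

Suppose $\rho_1 \ne \rho_0$. Conjugation by $|f|$ preserves the order of $\Gamma$, so the sequence $(\rho_\ell)$ is strictly monotone. Exactly one summand then has value $\sigma$, and the claim follows.

Suppose $\rho_1 = \rho_0$. Then all $\rho_\ell$ are equal to $\sigma$, and $\varepsilon^{-1}\varepsilon_1$ is a unit. Let $q$ be its residue. As $q$ is central in $G$, induction gives $[\varepsilon_\ell] = [\varepsilon]q^\ell$ for all $\ell$. So the element $\varepsilon^{-1}(\varepsilon_0 + \cdots + \varepsilon_{N-1})$ of $\cO$ has residue
$$ 1 + q + \cdots + q^{N-1}. $$
If this residue were zero, we would have $q^N = 1$, and so $[f]^N$ would commute with $[\varepsilon]$. By (A2), $[f]$ would commute with $[\varepsilon]$, that is, $q = 1$. But then the residue is $N$, which is nonzero by (A1). This proves the claim.

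Finally, let $g := f^Nc$. Then $\delta^k(g) = \delta^k(f^N)c$, so \eqref{bound} gives
$$ |\delta^k(g)| \le |g|\big(|c|^{-1}\sigma|c|\big)^k, $$
with equality for $k = 1$. Thus $g$ is tame.
\end{proof}

\subsection{Transcendence of tame units}

In a differential field of characteristic zero, a nonconstant element is transcendental over the constants. We now show that the Taylor series proof of this classical fact works for tame units.

\begin{proposition}\label{taylor}
Suppose the valuation is central and satisfies \textup{(A1)}. Then a tame unit $f$ is not right algebraic over $E$.
\end{proposition}

\begin{proof}
Put $\varepsilon := \delta(f)$ and $u_k := \varepsilon^{-k}\delta^k(f)$. Since $f$ is tame and $|f| = 1$, all $u_k$ lie in $\cO$. Moreover, $u_0 = f$ and $u_1 = 1$. Define
$$ \varphi(T) := \sum_{k \ge 0} \frac{\overline{u_k}}{k!}T^k = \overline{f} + T + \cdots \in \overline{D}[[T]]. $$

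Suppose $k_1 + \cdots + k_i = j$. Moving all powers of $\varepsilon$ to the left, we see that
$$ \varepsilon^{-j}\delta^{k_1}(f) \cdots \delta^{k_i}(f) = \varepsilon^{-j}\,\varepsilon^{k_1}u_{k_1} \cdots \varepsilon^{k_i}u_{k_i} $$
is a product of conjugates of $u_{k_1}, \ldots, u_{k_i}$. So it lies in $\cO$, and since the valuation is central, its residue is $\overline{u_{k_1}} \cdots \overline{u_{k_i}}$. By the Leibniz rule,
$$ \delta^j(f^i) = \sum_{k_1 + \cdots + k_i = j} \frac{j!}{k_1! \cdots k_i!}\,\delta^{k_1}(f) \cdots \delta^{k_i}(f). $$
Therefore $w_{ji} := \varepsilon^{-j}\delta^j(f^i)$ lies in $\cO$ for all $i, j \ge 0$, and
\begin{equation}\label{series}
\sum_{j \ge 0} \frac{\overline{w_{ji}}}{j!}T^j = \varphi(T)^i.
\end{equation}

Now suppose $\sum_{i=0}^n f^ic_i = 0$ with $c_i \in E$ not all zero. As in Lemma \ref{residues}, we may assume that all $c_i$ lie in $\cO$ and that one of them is $1$. Applying $\delta^j$ and multiplying on the left by $\varepsilon^{-j}$, we get $\sum_i w_{ji}c_i = 0$ for every $j$. By \eqref{series}, the nonzero polynomial $p(X) := \sum_i \overline{c_i}X^i$ satisfies $p(\varphi(T)) = 0$.

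Write $p(X) = (X - \overline{f})^e\,p_1(X)$ with $p_1(\overline{f}) \ne 0$. Since $\varphi(T) - \overline{f} = T + \cdots$, the coefficient of $T^e$ in $p(\varphi(T))$ is $p_1(\overline{f})$. This is a contradiction.
\end{proof}

\subsection{The one-sided Albert theorem}

We can now prove the main results of this section. The passage to the conjugate $b^{-1}ab$ in the following proof is also used in \cite[Section 3]{BR2}.

\begin{theorem}\label{albert}
Let $D$ be a division ring with a central aperiodic valuation, and let $a \in D$ be noncentral. Then $D$ is neither left nor right algebraic over $C(a)$.
\end{theorem}

\begin{proof}
The hypotheses hold for the opposite ring as well, so it suffices to treat right algebraicity. Let $\delta(x) := ax - xa$, so that $E = C(a)$. Suppose $D$ is right algebraic over $E$, and choose $b$ with $\delta(b) \ne 0$.

The element $b^{-1}ab$ satisfies a relation $\sum_{i=0}^n (b^{-1}ab)^ic_i = 0$ with $c_i \in E$ and $c_n \ne 0$. Multiplying on the left by $b$, we get $\sum_{i=0}^n a^ibc_i = 0$. It follows that the right $E$-vector space
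$$ V := bE + abE + \cdots + a^{n-1}bE $$
is stable under left multiplication by $a$. It is stable under right multiplication by $a$ because $a \in E$. Hence $\delta(V) \subseteq V$. As $V$ is finite-dimensional and contains $b$, the elements $\delta^j(b)$ are right linearly dependent over $E$.

By Proposition \ref{existence}, there is a tame element $f \in D$. It is right algebraic over $E$, so by Lemma \ref{values}, $f^Nc$ is a unit for some $N \ge 1$ and $c \in E^*$. This unit is tame by Lemma \ref{powers}. By Proposition \ref{taylor}, it is not right algebraic over $E$, contrary to our assumption.
\end{proof}

\begin{corollary}\label{some}
Let $D$ be a noncommutative division ring with an aperiodic valuation. Then:
\begin{enumerate}
\item There is an $a \in D^*$ such that $D$ is neither left nor right algebraic over $C(a)$.
\item $D$ is neither left nor right algebraic over any commutative subfield.
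\end{enumerate}
\end{corollary}

\begin{proof}
If the valuation is central, (1) follows from Theorem \ref{albert}. Otherwise, conjugation by some $a \in D^*$ acts nontrivially on $\overline{D}$, and (1) follows from Lemma \ref{residues}.

To prove (2), suppose by symmetry that $D$ is right algebraic over a commutative subfield $K$. For every $c \in K^*$, we have $K \subseteq C(c)$, so $D$ is right algebraic over $C(c)$. By Lemma \ref{residues}, conjugation by $c$ acts trivially on $\overline{D}$. Conjugation by a unit also acts trivially, since $\overline{D}$ is commutative. By Lemma \ref{values}, every $b \in D^*$ therefore has a power that acts trivially, and by (A2), $b$ itself acts trivially. So the valuation is central.

Theorem \ref{albert} now shows that every element of $K$ is central in $D$. But then $K \subseteq C(a)$ for every $a \in D$, and a second application of Theorem \ref{albert} shows that $D$ is commutative. This is a contradiction.
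\end{proof}

\begin{example}\label{weyl}
Let $D$ be the quotient division ring of the real Weyl algebra, with $yx - xy = 1$. Then $C(x) = \R(x)$. This ring shows why two simpler approaches to Theorem \ref{albert} fail.

First, an element that is algebraic over $C(x)$ need not lie in $C(x)$. Indeed, $x^2y - 2xyx + yx^2 = 0$. So the element $b := y^{-1}xy = x - y^{-1}$ satisfies $b^2 - 2bx + x^2 = 0$, although it does not commute with $x$.

Second, $D$ has strongly abelian valuations with residue field $\R$ and $|x| \ne 1$ whose value group embeds in the additive group $\Q$; see \cite{MZ} and \cite{VUK}. For such a valuation, every element of $G$ has a positive power in the image of $C(x)^*$. Thus no leading term is transcendental over the leading terms of $C(x)$.
\end{example}

\begin{remark}
Neither (A2) nor the condition on the characteristic can be omitted. The division ring over $\R$ generated by $x, y$ with $xy = -yx$ has a central valuation with residue field $\R$ and value group $\Z^2$, yet it has dimension four over its centre. In characteristic $p$, the degree gives a strongly abelian valuation on the quotient division ring of the first Weyl algebra, which has dimension $p^2$ over its centre.
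\end{remark}

\section{Free subalgebras}\label{free}

To pass from transcendence to freeness, we use two published results. We state the first only in characteristic zero.

\begin{theorem}[{Bell and Rogalski \cite[Theorem 1.1]{BR2}}]\label{br}
Let $D$ be a division algebra over an uncountable field $k$ of characteristic zero, and let $a \in D^*$. If $D$ is neither left nor right algebraic over $C(a)$, then $D$ contains a free $k$-algebra on two generators.
\end{theorem}

\begin{theorem}[{Gon\c{c}alves and Shirvani \cite{GS}}]\label{gs}
Let $D$ be a division ring with uncountable centre $Z$. If $D$ contains a free $Z$-algebra on two generators, then it contains the group algebra over $Z$ of a free group of rank two.
\end{theorem}

Whether two elements generate a free algebra does not depend on the central subfield over which this is tested; see \cite[Section 2]{BR2}.

\begin{theorem}\label{main}
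Let $D$ be a division ring with an aperiodic valuation, and let $k$ be an uncountable central subfield. If $x, y \in D$ do not commute, then the division $k$-subalgebra generated by $x$ and $y$ contains the group algebra over $k$ of a free group of rank two.
\end{theorem}

\begin{proof}
Let $D'$ be the division $k$-subalgebra generated by $x$ and $y$. It is noncommutative, has characteristic zero, and the valuation restricts to an aperiodic valuation on it. By Corollary \ref{some}(1), $D'$ satisfies the hypothesis of Theorem \ref{br}. So it contains a free algebra on two generators over $k$, and hence over its centre. By Theorem \ref{gs}, it contains a free group algebra of rank two over its centre, and hence over $k$.
\end{proof}

The subfield $k$ need not lie in $\cO$. By Example \ref{sa}, the theorem covers every strongly abelian valuation of residue characteristic zero. In particular, it has the following consequence.

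\begin{corollary}
Let $k$ be an uncountable field of characteristic zero. Let $A$ be an Ore domain over $k$ with an increasing filtration by $k$-subspaces $(A_n)_{n \in \Z}$ such that $\bigcup A_n = A$ and $\bigcap A_n = 0$. Suppose that the associated graded algebra is a commutative domain. Then every noncommutative division $k$-subalgebra of the quotient division ring of $A$ contains a free group algebra of rank two.
\end{corollary}

\begin{proof}
For $0 \ne x \in A$, let $\deg x$ be the least $n$ with $x \in A_n$. Since the graded algebra is a domain, $|xy^{-1}| := 2^{\deg x - \deg y}$ defines a valuation on the quotient division ring. It is trivial on $k$, so its residue characteristic is zero. The group $G$ is generated by the classes of the nonzero elements of $A$, and these classes commute because the graded algebra is commutative. So the valuation is strongly abelian, and Theorem \ref{main} applies.
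\end{proof}

For an arbitrary centre, we obtain a weaker conclusion. We write $D(t_1, \ldots, t_n)$ for the quotient division ring of the polynomial ring over $D$ in central indeterminates $t_1, \ldots, t_n$.

\begin{proposition}\label{indeterminates}
Let $D$ be a noncommutative division ring with an aperiodic valuation. Then $D(t_1, \ldots, t_n)$ contains a free $\Q$-algebra on two generators for some $n$.
\end{proposition}

\begin{proof}
Choose $a$ as in Corollary \ref{some}(1), and let $E$ be its centralizer in $D$. Let $S$ be an uncountable set of central indeterminates, and let $D(S)$ be the union of the rings $D(t_1, \ldots, t_n)$ with $t_i \in S$. The centralizer of $a$ in $D(t)$ is $E(t)$ by \cite[Section 2]{BR2}. By induction, its centralizer in $D(S)$ is $E(S)$.

Suppose $f \in D$ satisfies a nontrivial relation $\sum_i f^ic_i = 0$ with $c_i \in E(S)$. After multiplying on the right by a common denominator, we may assume that the $c_i$ are polynomials over $E$. Comparing coefficients then shows that $f$ is right algebraic over $E$. The same argument works on the left.

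Thus $D(S)$ is neither left nor right algebraic over $E(S)$. By Theorem \ref{br} with $k = \Q(S)$, it contains two elements that generate a free algebra. These involve only finitely many of the indeterminates.
\end{proof}

\section{Ordered division rings}\label{orders}

It remains to show that every ordering gives rise to a valuation of the kind we have studied. An \emph{ordered division ring} is a division ring with a total order that is invariant under translations and whose positive elements are closed under multiplication. The positive elements form an ordered group, so inner automorphisms preserve the order.

We recall the standard construction of the natural valuation. The set
$$ \cO := \{x \in D \mid -n \le x \le n \text{ for some } n \in \N\} $$
is a subring that is stable under conjugation and contains $x$ or $x^{-1}$ for every $x \in D^*$. It is therefore the valuation ring of a valuation with value group $D^*/\cO^*$. The maximal ideal consists of the infinitesimal elements. The residue ring is an Archimedean ordered division ring, and hence is order isomorphic to a subfield of $\R$; see \cite[Section 17]{LAM}.

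\begin{proposition}\label{natural}
The natural valuation of an ordered division ring is central and aperiodic.
\end{proposition}

\begin{proof}
Condition (A1) holds because $\overline{D} \subseteq \R$. An inner automorphism of $D$ induces an order-preserving automorphism of $\overline{D}$. This fixes the dense subfield $\Q$, and so it is the identity. Thus the valuation is central.

To prove (A2), let $x, y \in D^*$ be such that $[x]^n$ commutes with $[y]$. Put $x' := yxy^{-1}$, so that $[x']^n = [x]^n$. Then $|x'|^n = |x|^n$, and hence $|x'| = |x|$. So $x^{-1}x'$ is a unit. It is positive, since $x$ and $x'$ have the same sign, and therefore its residue $q$ is a positive real number. As $q$ is central in $G$, we have
$$ [x]^n = [x']^n = ([x]q)^n = [x]^nq^n. $$
It follows that $q^n = 1$, so $q = 1$ and $[x'] = [x]$.
\end{proof}

\begin{theorem}\label{ordered}
Let $D$ be a noncommutative ordered division ring. Then:
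\begin{enumerate}
\item $D$ is neither left nor right algebraic over the centralizer of any noncentral element, or over any commutative subfield.
\item If the centre $Z$ of $D$ is uncountable, then any two noncommuting elements generate a division $Z$-subalgebra that contains the group algebra over $Z$ of a free group of rank two.
\item For any centre, $D(t_1, \ldots, t_n)$ contains a free algebra on two generators for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{natural}, $D$ has a central aperiodic valuation. Statement (1) follows from Theorem \ref{albert} and Corollary \ref{some}(2). Statement (2) follows from Theorem \ref{main}, and (3) from Proposition \ref{indeterminates}.
\end{proof}

Statement (1) contains Albert's theorem. Indeed, if $a$ is algebraic over the centre, then $D$ is finite-dimensional over $C(a)$ by the double centralizer theorem. So $D$ is algebraic over $C(a)$, and $a$ must be central. Statement (2) proves the free subalgebra conjecture, in its stronger form with free group algebras, for every ordered division algebra over $\R$.

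\end{document}
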